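\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\DeclareMathOperator{\id}{id}
\newcommand{\I}{{\mathcal I}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\D}{{\mathcal D}}
\renewcommand{\O}{{\mathcal O}}
\renewcommand{\L}{\Lambda}
\renewcommand{\S}{\Sigma}
\newcommand{\p}{\partial}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}

\begin{document}
\title[Division in a formal symplectic realization]
{The division mapping of a formal symplectic realization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short self-contained proof of Karabegov's theorem that a formal strict symplectic realization of a Poisson manifold is the source mapping of a unique formal symplectic groupoid. The groupoid is obtained from its division mapping, which is a first integral of the diagonal Hamiltonian vector fields on pairs of points with a common source. Existence, uniqueness, and all the axioms are derived from one application of Taylor's formula.
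\end{abstract}

\maketitle

\section{Introduction}

Karas\"ev \cite{Ka} and Weinstein \cite{W} showed that every Poisson manifold $M$ is the unit space of a local symplectic groupoid. Formal counterparts of these groupoids arise in deformation quantization \cite{CDF}, \cite{Kar}. The main theorem of Karabegov's paper \cite{Kar} states that a formal symplectic groupoid can be built, in exactly one way, from a prescribed source mapping. This is how a groupoid is attached there to a natural star product. In this paper we give a simpler proof of that theorem.

The proof in \cite{Kar} identifies formal functions with certain linear mappings on the enveloping algebra of the Lie algebra $C^\infty(M)$. The identification rests on an extension theorem for `coherent families' of polydifferential operators. The product and the Poisson bracket are then transferred to this model, analogous models are set up for composable tuples, and the axioms are checked by calculations in them. Duals of enveloping algebras are also used in \cite{KP} and \cite{CRV} to construct the formal groupoid of a Lie algebroid. For smooth realizations the theorem is due to Coste, Dazord, and Weinstein \cite[Ch.~III, Thm.~1.2]{CDW}. In that setting the target fibres are the leaves of the foliation symplectically orthogonal to the source fibres, and the product is recovered from Hamiltonian flows (see \cite[\S 2.2]{C}). The smooth theorem does not apply directly to a formal source mapping, whose smooth extensions need only be Poisson up to flat terms.

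We start from division rather than multiplication. The expression $\alpha^{-1}\beta$ is defined when $\alpha$ and $\beta$ have the same source, it does not change when both are translated on the left, and it equals $\beta$ when $\alpha$ is a unit. Both the domain and the infinitesimal left translations are known as soon as the source mapping is known, and these properties determine the division. To verify an identity between translation invariant expressions, it is enough to replace the first argument with a unit. In particular, the identity responsible for associativity becomes a tautology. The inverse mapping is antisymplectic because it corresponds to the exchange of $\alpha$ and $\beta$. No enveloping algebra, extension theorem, or flow is needed.

The ingredients have well-known antecedents. Our construction of the target is the formal version of the one in \cite{CDW}. Quotients of fibre products of symplectic realizations appear in Morita theory and in the construction of gauge groupoids \cite{X}, \cite{CF}. The description of a groupoid by its source and division is discussed in the Appendix of \cite{CMS}. The series in Proposition \ref{P:inv} is the several-variable form of Zariski's lemma on derivations \cite[Lemma 4]{Z}. Our contribution is to combine these ideas so that this one lemma yields the whole theorem. None of the results just mentioned is assumed.

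In Section \ref{S:def} we recall the definitions. In Section \ref{S:real} we state the theorem and describe the invariant functions. In Section \ref{S:div} we construct the division mapping and prove the theorem. In Section \ref{S:star} we indicate how it applies to star products. The Appendix contains proofs of two routine facts about formal coordinates.

\section{Definition of a formal symplectic groupoid}\label{S:def}

Functions may be real or complex valued, and algebra morphisms are unital. Let $M$ be a Poisson manifold, $\S$ a symplectic manifold, and $\epsilon: M \to \S$ an embedding onto a closed Lagrangian submanifold $\L$. Denote by $A_n = C^\infty(\S^n,\L^n)$ the Poisson algebra of smooth functions on $\S^n$ modulo those vanishing to infinite order on $\L^n$. Set $A = A_1$, and let $E: A \to C^\infty(M)$ be dual to $\epsilon$. For $F \in A$ we write $F_{[k]} \in A_n$ for $F$ regarded as a function of the $k$-th factor. By the Lagrangian neighborhood theorem, over a chart $(U,\{x^i\})$ of $M$ the algebra $A$ becomes $C^\infty(U)[[\xi]]$, where $E$ sets $\xi = 0$ and
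\begin{equation}\label{E:darboux}
 \{F,G\} = \frac{\p F}{\p \xi_i}\frac{\p G}{\p x^i} - \frac{\p G}{\p \xi_i}\frac{\p F}{\p x^i}.
\end{equation}

It is convenient to speak of mappings and points. A {\it formal space} $X$ is a sheaf of algebras $\O_X$ on $M$, with an augmentation $\O_X \to C^\infty_M$, which is locally of the form $C^\infty(U)[[y_1,\ldots,y_q]]$ with the augmentation $y = 0$. Its algebra of global sections is denoted by $\O(X)$. Examples are $M$ itself and the formal neighborhood of $\L$, which from now on we simply call $\S$. A {\it mapping} $u: X \to X'$ is a morphism of sheaves of algebras $u^*: \O_{X'} \to \O_X$ preserving the augmentations. A {\it point} of $X$ is a mapping to $X$ from an arbitrary formal space. Since the identity mapping of $X$ is a point, an identity between mappings holds if and only if it holds on points. The next two lemmas, proved in the Appendix, say that mappings and fibre products behave as usual.

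\begin{lemma}\label{L:subst}
In coordinates, a mapping acts on functions by substitution into their Taylor series, so that the chain rule holds. Every algebra morphism from $C^\infty(M)$ or $A$ to $\O(X)$ which preserves the augmentations is dual to a unique mapping.
\end{lemma}

\begin{lemma}\label{L:fibre}
Let $s,p: \S \to M$ be mappings with duals $S,P$. The quotient of $A_n$ by the ideal generated by the functions
\[
 (Sf)_{[k+1]} - (Pf)_{[k]}, \qquad f \in C^\infty(M),\ 1 \le k < n,
\]
is the algebra of a formal space with local coordinates $(Sx)_{[1]}$, $\xi_{[1]},\ldots,\xi_{[n]}$. Its points are the tuples $(\alpha_1,\ldots,\alpha_n)$ of points of $\S$ such that $p(\alpha_k) = s(\alpha_{k+1})$.
\end{lemma}

Following \cite{Kar}, a {\it formal symplectic groupoid} on $(\S,\L)$ over $M$ consists of the following data. First, there are a Poisson morphism $S$ and an anti-Poisson morphism $T$ from $C^\infty(M)$ to $A$ such that $ES = ET = \id$ and $\{Sf,Tg\} = 0$. They are dual to the source $s$ and the target $t$. Lemma \ref{L:fibre} with $P = T$ gives an ideal $\I_n$ and the space $\S_n$ of composable $n$-tuples, whose algebra is $\E_n = A_n/\I_n$. Next, there are an involutive anti-Poisson automorphism $I$ of $A$ and an algebra morphism $m^*: A \to \E_2$, dual to the inverse $i$ and the product $m(\alpha,\beta) = \alpha\beta$. The product must be associative on $\S_3$ and satisfy
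\begin{align*}
 &s(\alpha\beta) = s(\alpha), && t(\alpha\beta) = t(\beta), && s(i(\alpha)) = t(\alpha),\\
 &\epsilon(s(\alpha))\,\alpha = \alpha, && \alpha\,\epsilon(t(\alpha)) = \alpha,\\
 &\alpha\, i(\alpha) = \epsilon(s(\alpha)), && i(\alpha)\,\alpha = \epsilon(t(\alpha)).
\end{align*}
Finally, say that $F \in A$ {\it agrees} with $G \in A_2$ if $G$ represents $m^*F$. One requires

\smallskip
\noindent{\it Property P.} If $F$ agrees with $G$ and $F'$ agrees with $G'$, then $\{F,F'\}$ agrees with $\{G,G'\}$.
\smallskip

{\it Remark.} In \cite{Kar} these axioms are written for the dual morphisms; for instance, the first and the third read $m^*Sf = (Sf)_{[1]} + \I_2$ and $IS = T$. The two forms are equivalent by Lemmas \ref{L:subst} and \ref{L:fibre}, because $I$ and $m^*$ then automatically preserve the augmentations. Indeed, if $EF = 0$, then $F - c$ is invertible for every constant $c \neq 0$. Hence any algebra morphism $\phi: A \to C^\infty(M)$ annihilates $\ker E$, and $\phi S = \id$ implies $\phi = E$.

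\section{Invariant functions of a formal symplectic realization}\label{S:real}

A {\it formal strict symplectic realization} of $M$ on $(\S,\L)$ is a morphism of Poisson algebras $S: C^\infty(M) \to A$ such that $ES = \id$. We will prove the following statement, which is Theorem 1 of \cite{Kar}.

\begin{theorem}\label{T:main}
Every formal strict symplectic realization $S$ of a Poisson manifold $M$ on $(\S,\L)$ is the source mapping of one and only one formal symplectic groupoid on $(\S,\L)$ over $M$.
\end{theorem}

Lemma \ref{L:fibre} with $P = S$ gives an ideal $\K_n \subset A_n$ and the space $X_n$ of $n$-tuples with a common source. Thus $X_1 = \S$, and we set $X_0 = M$. Within such a tuple, the symbol $1$ will stand for the unit $\epsilon(x)$, where $x$ is the common source. Define $e_n: X_{n-1} \to X_n$ by
\[
 e_1 = \epsilon, \qquad e_n(\alpha_2,\ldots,\alpha_n) = (1,\alpha_2,\ldots,\alpha_n).
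\]
For $f \in C^\infty(M)$ consider the derivation
\[
 D_f = \{(Sf)_{[1]} + \ldots + (Sf)_{[n]},\, \cdot\, \}
\]
of $A_n$. Since $S$ is Poisson, we have $D_f (Sg)_{[k]} = (S\{f,g\})_{[k]}$ and $[D_f,D_g] = D_{\{f,g\}}$. The first formula shows that $D_f$ preserves $\K_n$, so it acts on the functions on $X_n$. We call such a function {\it invariant} if it is annihilated by all $D_f$.

\begin{proposition}\label{P:inv}
For each $n \geq 1$, the restriction $e_n^*$ is an isomorphism from the sheaf of algebras of invariant functions on $X_n$ onto $\O_{X_{n-1}}$.
\end{proposition}

\begin{proof}
The statement is local. Put $z = \xi_{[1]}$. By Lemma \ref{L:fibre}, over a chart the algebra of $X_n$ is $B = B_0[[z]]$, where $B_0$ is the algebra of $X_{n-1}$ and $e_n^*$ sets $z = 0$.

Let $\D$ be the $B$-module of derivations generated by the $D_{x^i}$. The functions $(Sg)_{[k]}$ on $X_n$ do not depend on $k$, so the chain rule gives $D_f = (S\,\p_i f)_{[1]} D_{x^i}$. Therefore $\D$ contains all $D_f$ and is closed under commutators. Since $Sx^i = x^i \pmod \xi$, formula (\ref{E:darboux}) gives $D_{x^i} z_j = -\delta^i_j \pmod z$. This matrix is invertible, so $\D$ has generators $\nabla^i$ with $\nabla^i z_j = \delta^i_j$. They commute, because $[\nabla^i,\nabla^j]$ is a combination of the $\nabla^k$ which annihilates every $z_l$.

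For $F \in B$ consider the $z$-adically convergent series
\[
 \pi F = \sum_{\mu} \frac{(-z)^\mu}{\mu!}\, \nabla^\mu F,
\]
where $\mu$ runs over the multi-indices. By the Leibniz rule the terms of $\nabla^j (\pi F)$ cancel in pairs, and so do the terms of $\pi(z_j F)$. Thus $\pi F$ is an invariant function with the same restriction to $z = 0$ as $F$, which proves surjectivity. If $F$ is invariant and vanishes at $z = 0$, then $F = z_j F^j$ for some $F^j \in B$, and $F = \pi F = 0$.
\end{proof}

\section{The division mapping}\label{S:div}

Call a mapping $u$ defined on $X_n$ {\it invariant} if all functions $u^*F$ are invariant. By the chain rule it suffices to check this for coordinate functions $F$. Consequently, substituting invariant mappings into any mapping gives an invariant mapping. An invariant mapping also remains invariant when its arguments are chosen, possibly with repetitions, from the entries of a tuple in $X_n$, since $D_f$ acts on every entry in the same way. Proposition \ref{P:inv} now takes the following form.

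\smallskip
\noindent $(*)$ {\it A mapping defined on $X_{n-1}$ extends along $e_n$ to a unique invariant mapping on $X_n$. In particular, two invariant mappings coincide if they coincide when the first argument is a unit.}
\smallskip

Extending the identity mappings of $M$ and $\S$, we obtain invariant mappings $t: \S \to M$ and $d: X_2 \to \S$ such that
\begin{equation}\label{E:def}
 t(\epsilon(x)) = x, \qquad d(1,\beta) = \beta.
\end{equation}
For points $\alpha,\beta,\gamma$ with a common source they satisfy
\begin{gather}
 s(d(\alpha,\beta)) = t(\alpha), \qquad t(d(\alpha,\beta)) = t(\beta), \label{E:st}\\
 d(\alpha,\alpha) = \epsilon(t(\alpha)), \label{E:diag}\\
 d(d(\alpha,\beta),d(\alpha,\gamma)) = d(\beta,\gamma). \label{E:cancel}
\end{gather}
Indeed, the left side of (\ref{E:cancel}) is defined in view of (\ref{E:st}). In each identity both sides are invariant, and for $\alpha = 1$ they are equal by (\ref{E:def}).

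Define the inverse and the product by
\begin{equation}\label{E:prod}
 i(\alpha) = d(\alpha,1), \qquad \alpha\beta = d(i(\alpha),\beta).
\end{equation}
By (\ref{E:st}) we have $s \circ i = t$ and $t \circ i = s$, so the product is defined on $\S_2$. Let $T$, $I$, and $m^*$ be the dual morphisms.

\begin{proposition}\label{P:groupoid}
The mapping $i$ is an involution, the product is associative, and the identities listed in Section \ref{S:def} hold.
\end{proposition}

\begin{proof}
Setting $\gamma = \alpha$ in (\ref{E:cancel}) and using (\ref{E:diag}), we get
\begin{equation}\label{E:flip}
 i(d(\alpha,\beta)) = d(\beta,\alpha).
\end{equation}
For $\beta = 1$ this gives $i(i(\alpha)) = \alpha$. Formulas (\ref{E:st}) give the source and the target of a product. Since $i \circ \epsilon = \epsilon$,
\begin{align*}
 &\epsilon(s(\alpha))\,\alpha = d(1,\alpha) = \alpha, &&
 \alpha\,\epsilon(t(\alpha)) = d(i(\alpha),1) = \alpha,\\
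 &\alpha\, i(\alpha) = d(i(\alpha),i(\alpha)) = \epsilon(s(\alpha)), &&
 i(\alpha)\,\alpha = d(\alpha,\alpha) = \epsilon(t(\alpha)).
\end{align*}
Now let $(\alpha,\beta,\gamma)$ be composable. Identity (\ref{E:cancel}) for the triple $(i(\beta),1,\gamma)$ says that $d(\beta,\beta\gamma) = \gamma$, and (\ref{E:flip}) says that $d(\beta,i(\alpha)) = i(\alpha\beta)$. Hence (\ref{E:cancel}) for the triple $(\beta,i(\alpha),\beta\gamma)$ reads
\[
 d(i(\alpha\beta),\gamma) = d(i(\alpha),\beta\gamma),
\]
that is, $(\alpha\beta)\gamma = \alpha(\beta\gamma)$.
\end{proof}

We turn to the Poisson brackets. Let $\{\cdot,\cdot\}_-$ be the bracket on $A_2$ obtained by reversing the sign on the first factor. The generators $c_f = (Sf)_{[2]} - (Sf)_{[1]}$ of $\K_2$ satisfy
\begin{equation}\label{E:ham}
 \{c_f,\,\cdot\,\}_- = D_f.
\end{equation}
So $G \in A_2$ represents an invariant function if and only if $\{\K_2,G\}_- \subset \K_2$. Such elements include $\K_2$ and form a Lie subalgebra by the Jacobi identity. Therefore $\{\cdot,\cdot\}_-$ descends to the invariant functions on $X_2$.

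\begin{proposition}\label{P:poiss}
For $F,F' \in A$ we have $\{d^*F,d^*F'\}_- = d^*\{F,F'\}$.
\end{proposition}

\begin{proof}
Both sides are invariant, so it suffices to compare them over a chart at $z = \xi_{[1]} = 0$. By (\ref{E:def}), the functions $d^*F$ and $d^*F'$ have local representatives
\[
 F_{[2]} + z_j G^j \quad\mbox{and}\quad F'_{[2]} + z_j G'^j.
\]
The $z_j$ Poisson commute with each other and with all functions of the second factor. Hence the bracket of these representatives equals $\{F,F'\}_{[2]}$ modulo $z$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
{\it Existence.} We have $ET = \id$ by (\ref{E:def}), and the invariance of $t$ means that $\{Sf,Tg\} = 0$. Let $\kappa$ exchange the two factors. Then $\kappa^*$ preserves $\K_2$ and reverses the sign of $\{\cdot,\cdot\}_-$, and $d^* I = \kappa^* d^*$ by (\ref{E:flip}). Since $d^*$ is injective and Poisson, $I$ is anti-Poisson. Hence so is $T = IS$.

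It follows that the involution $I \otimes 1$ of $A_2$, dual to $(\alpha,\beta) \mapsto (i(\alpha),\beta)$, interchanges the brackets $\{\cdot,\cdot\}$ and $\{\cdot,\cdot\}_-$. It interchanges $(Sf)_{[2]} - (Tf)_{[1]}$ with $c_f$, and thus $\I_2$ with $\K_2$. By (\ref{E:prod}), $F$ agrees with $G$ if and only if $(I \otimes 1)G$ represents $d^*F$. So Property P is Proposition \ref{P:poiss}. The remaining axioms are given by Proposition \ref{P:groupoid}.

{\it Uniqueness.} Let $t',i',m'$ be the structure mappings of any formal symplectic groupoid with source $S$, and let $T',I'$ be dual to $t',i'$. Since $\{Sf,T'g\} = 0$ and $ET' = \id$, we get $t' = t$ from $(*)$. In particular, the ideal $\I_2$ is the same for both groupoids, and $I' \otimes 1$ interchanges the brackets and the generators exactly as above. Define $d': X_2 \to \S$ by
\[
 d'(\alpha,\beta) = m'(i'(\alpha),\beta).
\]
Suppose that $F$ agrees with $G$ with respect to $m'$, so that $(I' \otimes 1)G$ represents $d'^*F$. The zero function agrees with $(Sf)_{[2]} - (Tf)_{[1]}$, so Property P gives
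\[
 \{(Sf)_{[2]} - (Tf)_{[1]},\, G\} \in \I_2.
\]
Applying $I' \otimes 1$ and using (\ref{E:ham}), we see that $d'^*F$ is invariant. The left unit axiom and $i' \circ \epsilon = \epsilon$ give $d'(1,\beta) = \beta$, whence $d' = d$ by $(*)$. The right unit axiom now gives $i'(\alpha) = d'(\alpha,1) = i(\alpha)$. Finally,
\[
 m'(\alpha,\beta) = d'(i'(\alpha),\beta) = d(i(\alpha),\beta) = m(\alpha,\beta). \qedhere
\]
\end{proof}

\section{The groupoid of a natural star product}\label{S:star}

For completeness we recall the application made in \cite{Kar}. A formal differential operator $Q = \sum_l \nu^l Q_l$ on $M$ is {\it natural} if each $Q_l$ has order at most $l$. The sum $\sigma(Q)$ of the degree $l$ symbols of the $Q_l$ is a formal function on $T^*M$ along the zero section. By the usual symbol calculus, for natural $Q,Q'$,
\begin{gather*}
 \sigma(QQ') = \sigma(Q)\sigma(Q'), \qquad \sigma(\nu Q) = 0,\\
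 \sigma(\nu^{-1}[Q,Q']) = \{\sigma(Q),\sigma(Q')\}.
\end{gather*}
Let $\star$ be a star product, normalized by $f \star g - g \star f = \nu\{f,g\} + \ldots$, whose left and right multiplication operators $L_f,R_f$ are natural \cite{GR}. The relation $L_fL_g = L_{f \star g}$ shows that $Sf = \sigma(L_f)$ is a formal strict symplectic realization, so Theorem \ref{T:main} attaches to $\star$ a canonical formal symplectic groupoid. Since $[L_f,R_g] = 0$, the function $\sigma(R_g)$ is invariant. It restricts to $g$ on the zero section, and hence $Tg = \sigma(R_g)$ by Proposition \ref{P:inv}.

\section{Appendix}

Here we prove the two lemmas of Section \ref{S:def}.

\begin{proof}[Proof of Lemma \ref{L:subst}]
Let $B$ be $C^\infty(M)$, $A$, or the algebra of a formal space over a chart, and let $\phi$ be an augmentation preserving algebra morphism from $B$ to the functions on $X$ over the same base. For a point $a$ of the base, let $\mathfrak m_a \subset B$ be the ideal of functions whose augmentation vanishes at $a$. Then $\phi(\mathfrak m_a^l)$ consists of functions vanishing to order $l$ at $a$. By Taylor's formula, every $F \in B$ is congruent modulo $\mathfrak m_a^l$ to its Taylor polynomial in the coordinates, which we cut off away from $a$. Thus the Taylor series of $\phi F$ at $a$ is obtained from that of $F$ by substituting the images of the coordinates. Since $a$ is arbitrary, $\phi$ is local and is given by substitution. Being local, it extends uniquely to a morphism of sheaves.
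\end{proof}

\begin{proof}[Proof of Lemma \ref{L:fibre}]
Regard $A_n$ as the global sections of a sheaf on $M^n$. For a convex chart $U$, its sections over $U^n$ form the algebra $C^\infty(U^n)[[\xi_{[1]},\ldots,\xi_{[n]}]]$. Put
\[
 w_1 = (Sx)_{[1]}, \qquad w_{k+1} = w_k + (Sx)_{[k+1]} - (Px)_{[k]}.
\]
Since $w_k = x_{[k]} \pmod \xi$, the substitution $x_{[k]} \mapsto w_k$ is an automorphism, so $(w,\xi)$ are coordinates. By Hadamard's lemma applied to each coefficient, the differences $w^i_{k+1} - w^i_k$ generate the kernel of the restriction to $w_1 = \ldots = w_n$. This kernel contains every $(Sf)_{[k+1]} - (Pf)_{[k]}$ by Lemma \ref{L:subst}. Hence along the diagonal the quotient sheaf is a formal space with the stated coordinates.

To pass to global sections, take the generators in which $f$ is a component of a fixed embedding of $M$ in a Euclidean space. These finitely many elements generate the ideal sheaf: near the diagonal some of the components form a chart, and near any other point of $M^n$ one of these generators is invertible. A partition of unity now shows that every global section of the ideal sheaf belongs to the given ideal of $A_n$, and that every section of the quotient sheaf lifts to $A_n$.

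Finally, mappings $\alpha_1,\ldots,\alpha_n: Z \to \S$ define by substitution a morphism $A_n \to \O(Z)$, which annihilates the ideal exactly when $p(\alpha_k) = s(\alpha_{k+1})$ for all $k$. Conversely, a mapping to the quotient space is determined by its $n$ components, because all the coordinates come from the factors.
\end{proof}

\end{document}
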